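\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\rm(\arabic*)}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}

\newcommand{\lra}{\longrightarrow}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\cH}{\check{H}}

\title[$v$-descent for $G$-torsors on perfectoid spaces]{A short proof of $v$-descent for $G$-torsors\\ on perfectoid spaces}
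\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Heuer's theorem that on a perfectoid space, the \'etale topology and the $v$-topology have the same torsors under any rigid analytic group $G$, and the same cohomology if $G$ is commutative. The main point is that a family of cosets of an open subgroup is an open subspace, and can therefore be spread out along a cofiltered limit by compactness. The proof uses neither deformation theory nor the $p$-adic exponential, and it also applies to smooth groups in characteristic $p$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Grothendieck showed that a smooth group scheme acquires no new torsors when one passes from the \'etale to the fppf topology \cite[Th\'eor\`eme~11.7, Remarques~11.8]{Gro68}. In $p$-adic geometry, the corresponding question compares the \'etale topology with Scholze's $v$-topology.

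Let $K$ be a non-Archimedean field over $\Q_p$, let $X$ be a perfectoid space over $K$, and write
\[\nu\colon X_v\lra X_\et\]
for the map of sites. Here the two topologies give the same cohomology for $\G_a$, by Scholze \cite[Proposition~8.8]{Sch22}, and the same torsors for $\GL_n$, by Kedlaya--Liu \cite[Theorem~3.5.8]{KL16}. Heuer extended both results to all rigid analytic groups. The aim of this article is a simpler proof of his theorem.

\begin{Theorem}[{Heuer \cite[Theorem~1.1]{Heu26}}]\label{t:main}
For every perfectoid space $X$ over $K$ and every rigid group $G$ over $K$, pullback along $\nu$ is an equivalence of categories
\[\{\text{$G$-torsors on $X_\et$}\}\xrightarrow{\ \sim\ }\{\text{$G$-torsors on $X_v$}\}.\]
For commutative $G$, moreover, $R\nu_\ast G=G$.
\end{Theorem}

We use characteristic $0$ only to know that $G$ is smooth. Our proof therefore gives the same statement for smooth rigid groups over non-Archimedean fields of characteristic $p$.

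\subsection{Outline of the proof}
Call a presheaf \emph{finitary} if it turns cofiltered limits of spatial diamonds into colimits. We prove three statements.
\begin{enumerate}[label={\rm(\Alph*)}]
\item A finitary presheaf that has a section on a $v$-cover of an affinoid perfectoid space has one on an \'etale cover (Proposition~\ref{p:covers}).
\item For any open subgroup $U\subseteq G$, the $v$-sheaf $G/U$ is finitary (Proposition~\ref{p:cosets}).
\item A small open ball $U$ around $1\in G$ is a subgroup with no higher $v$-cohomology on affinoid perfectoid spaces (Proposition~\ref{p:acyclic}).
\end{enumerate}
If $P$ is a $G$-torsor on $X_v$, then $P/U$ is finitary by (B), so it has a section \'etale-locally by (A), and this section lifts to $P$ by (C). Higher cohomology takes one more spectral sequence.

\subsection{Relation to earlier work}
The plan of reducing to a small open subgroup by means of a limit property of $G/U$ is Heuer's, and each of (A), (B) and (C) has a counterpart in \cite{Heu26}. Our contribution lies in the proofs, above all in that of (B).

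For (B), Heuer approximates morphisms to $G$. This requires lifting homomorphisms between integral models, which he does by bounding torsion in the analytic cotangent complex \cite[Proposition~4.1, Lemma~4.4]{Heu26}. A further argument shows that the \'etale quotient $G/U$ is a $v$-sheaf. We take the quotient in the $v$-topology from the start, and we approximate the coset instead of a representative. A section of $G/U$ over $T=\varprojlim T_i$ determines an open subspace of $G\times T$, and a quasi-compact part of this spreads out to some $T_i$ for topological reasons. No morphism has to be lifted.

For (C), Heuer filters a small subgroup using the correspondence between rigid groups and Lie algebras, the exponential, formal models and estimates for the Baker--Campbell--Hausdorff series \cite[Sections~3.1, 3.2 and~4.2]{Heu26}. We need only the linear term of the group law, and rescale coordinates as in Serre's treatment of standard groups \cite[Part~II, Chapter~IV]{Ser06}. The successive approximation that follows is the usual one; \textit{cf.}\ \cite[Lemma~17.1.8]{SW20} for $\GL_n$, and \cite[Lemma~4.27]{Heu26}, from which we also take the use of open balls to turn almost vanishing into vanishing.

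Statement (A) rests on Scholze's idea of approximating a $v$-cover by open subspaces of balls \cite[proof of Proposition~14.7]{Sch22}. This idea also underlies the comparison results of Mann--Werner \cite[Section~2]{MW23} and Zavyalov \cite[Chapter~6]{Zav25} for $\O^+/p$, and of Heuer \cite[Proposition~2.14]{Heu26} for general sheaves. Li--Nizio\l{}--Reinecke--Zavyalov \cite[Appendix~C]{LNRZ26} have recently adapted these methods to perfect complexes, via the theorem that finitary \'etale sheaves are $v$-sheaves. We do not need such a theorem, nor the passage through strictly totally disconnected spaces in \cite{Heu26}.

\section*{Setup and notation}
From now on, $K$ is any complete non-Archimedean field of residue characteristic $p$, with a pseudo-uniformiser $\varpi$ and a ring of integral elements $K^+$. All spaces and unlabelled products are over $\Spa(K,K^+)$. A rigid group is a group object in adic spaces locally of topologically finite type. A rigid space is smooth if it is locally \'etale over a closed unit ball $\B^d$; see \cite[Corollary~1.6.10]{Hub96}. We fix a smooth rigid group $G$. In characteristic $0$, every rigid group is smooth, by the analytic version of Cartier's theorem \cite[Proposition~1]{Far19}.

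The functor of points of an adic space on perfectoid spaces over $K$ is a $v$-sheaf, in fact a locally spatial diamond \cite[Section~15]{Sch22}, and we denote it by the same letter. Quotients of sheaves are taken in the $v$-topology. Given $Y\to X$ and $T\to X$, we put $Y_T=Y\times_XT$. We write $Y^n$ for the $n$-fold fibre power of $Y$ over $X$, and $\cH^n(Y/X,-)$ for \v{C}ech cohomology. We suppress cut-off cardinals.

Besides general sheaf theory, we use the following foundational facts.

\begin{enumerate}[label={\rm(F\arabic*)},leftmargin=*,itemsep=3pt]
\item\label{F:top} \emph{Topology of diamonds} \cite[10.11, 11.15, 11.29, 12.9--12.11, 15.6]{Sch22}. An affinoid adic space defines a spatial diamond with the same topological space and \'etale site. Spatial diamonds are stable under fibre products. Open subsheaves correspond to open subsets, being an open immersion is $v$-local on the target, and \'etale maps are open. The set-theoretic image of a morphism commutes with base change. A morphism of spatial diamonds is a $v$-cover if and only if it is surjective on points, and it is then a topological quotient map. Every $v$-cover of a spatial diamond is refined by a single affinoid perfectoid space.

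\item\label{F:lim} \emph{Limits} \cite[11.22, 11.23]{Sch22}. A cofiltered limit $T=\varprojlim T_i$ of spatial diamonds is spatial, with $|T|=\varprojlim|T_i|$, and its qcqs \'etale site is the $2$-colimit of those of the $T_i$. As for any limit of spectral spaces along spectral maps \cite[Tag~0A2U]{Sta}, every quasi-compact open of $T$ is the preimage of one of some $T_i$, and an open of $T_i$ that contains the image of $T$ contains the image of $T_j$ for $j\gg i$.

\item\label{F:almost} \emph{Almost acyclicity} \cite[8.7, 8.8]{Sch22}. If $Y\to X$ is a $v$-cover of affinoid perfectoid spaces and $n\geq1$, then $\cH^n(Y/X,\O^+)$ is killed by every topologically nilpotent element of $\O(X)$.

\item\label{F:rob} \emph{Model completeness of algebraically closed valued fields} \cite{Rob56}. Let $k\subseteq L$ be algebraically closed fields, and let $|\cdot|$ be a valuation on $L$, of any rank, which is non-trivial on $k$. If finitely many conditions $|f(t)|\leq|g(t)|\neq0$ with $f,g\in k[t_1,\dots,t_d]$ have a common solution in $L^d$, then they have one in $k^d$.
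\end{enumerate}

\section{Finitary presheaves}
In this section, we prove (A) and its consequence for higher cohomology. The group $G$ plays no role yet.

\subsection{Open subspaces of balls}
We begin with a known fact, \textit{cf.}\ \cite[Lemma~9.5]{Sch22}, for which we include a direct argument.

\begin{Lemma}\label{l:sections}
Let $X$ be affinoid perfectoid, let $W\subseteq\B^d\times X$ be open, and let $x\in X$ lie in the image of $W$. Then there is an \'etale map $X'\to X$ from an affinoid perfectoid space which factors through $W$ and has $x$ in its image.
\end{Lemma}

\begin{proof}
Write $X=\Spa(A,A^+)$ and choose $w\in W$ above $x$. Since polynomials are dense in $A\langle t_1,\dots,t_d\rangle$, we may shrink $W$ to a rational neighbourhood of $w$ defined by
\begin{equation}\label{eq:ineq}
|t_1|,\dots,|t_d|\leq1,\qquad |f_1(t)|,\dots,|f_m(t)|\leq|g(t)|\neq0,
\end{equation}
where $f_1,\dots,f_m,g\in A[t_1,\dots,t_d]$. Let $k(x)\subseteq k(w)$ be the residue fields of the local rings, and extend the valuation of $w$ to an algebraic closure $L$ of $k(w)$. The coordinates of $w$ solve \eqref{eq:ineq} in $L$. By \ref{F:rob}, there is a solution in a finite extension $k'\subseteq L$ of $k(x)$. This extension is separable, because perfectoid rings of characteristic $p$ are perfect. Thus $k'=k(x)[z]/(\mu)$ for a monic polynomial $\mu$ with non-zero discriminant.

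On a small enough rational neighbourhood $X_0$ of $x$, we can lift $\mu$ to a monic polynomial with invertible discriminant, and the solution to a tuple $t$ in $\O(X_0)[z]/(\mu)$. This algebra defines a finite \'etale map $X_1\to X_0$, and the valuation of $k'$ defines a point $x_1\in X_1$ above $x$. The tuple $t$ satisfies \eqref{eq:ineq} at $x_1$, hence on a rational neighbourhood $X'$ of $x_1$. It therefore defines a map $X'\to W$ over $X$.
\end{proof}

\begin{Corollary}\label{c:open}
For any smooth rigid space $V$ and any spatial diamond $T$, the projection $V\times T\to T$ is open.
\end{Corollary}

\begin{proof}
By \ref{F:top}, we can check this on a $v$-cover of $T$, so let $T$ be affinoid perfectoid. As \'etale maps are open, we may assume that $V=\B^d$, and this case follows from Lemma~\ref{l:sections}.
\end{proof}

\subsection{From $v$-covers to \'etale covers}

\begin{Definition}
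Let $S$ be a spatial diamond. A presheaf $F$ on spatial diamonds over $S$ is \emph{finitary} if for every cofiltered inverse system $(T_i)$ of spatial diamonds over $S$, the map
\[\varinjlim F(T_i)\lra F(\varprojlim T_i)\]
is bijective.
\end{Definition}

\begin{Proposition}\label{p:covers}
Let $Y\to X$ be a $v$-cover of affinoid perfectoid spaces, and let $F$ be a finitary presheaf over $X$.
\begin{enumerate}
\item If $F(Y)\neq\emptyset$, then $F(X')\neq\emptyset$ for some affinoid perfectoid \'etale cover $X'\to X$.
\item If $F$ is abelian and $s\in F(X)$ vanishes on $Y$, then $s$ vanishes on some such $X'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $X=\Spa(A,A^+)$ and $Y=\Spa(B,B^+)$, and consider the surjection
\[\ev\colon C:=A[t_b\mid b\in B^+]\lra B,\qquad t_b\longmapsto b.\]
Put $C^+=\ev^{-1}(B^+)$. For finite sets $I\subseteq B^+$ and $J\subseteq C^+\cap A[t_b\mid b\in I]$, let
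\[W_{I,J}:=\{|f|\leq1\text{ for all }f\in J\}\subseteq\B^I\times X.\]
These spaces form a cofiltered system, and we claim that its limit is $Y$. Indeed, for affinoid perfectoid $\Spa(R,R^+)$ over $X$, a map to the limit is an $A$-algebra homomorphism $\varphi\colon C\to R$ with $\varphi(C^+)\subseteq R^+$. Since $\ker(\ev)\subseteq\varpi^kC^+$ for all $k$ and $\bigcap_k\varpi^kR^+=0$, any such $\varphi$ factors through $B$. So it is the same as a map $(B,B^+)\to(R,R^+)$ over $A$, continuity being automatic.

As $F$ is finitary, the hypothesis of (1) or (2) now holds with some $W=W_{I,J}$ in place of $Y$. The map $W\to X$ is surjective because $Y\to X$ is. By Lemma~\ref{l:sections} and the quasi-compactness of $X$, some affinoid perfectoid \'etale cover $X'\to X$ factors through $W$. Pulling back along $X'\to W$ proves both assertions.
\end{proof}

\subsection{Cohomology of finitary sheaves}
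We need some formal permanence properties.

\begin{Lemma}\label{l:formal}
Let $Y\to X$ be a $v$-cover of spatial diamonds, and let $F$ be a $v$-sheaf over $X$.
\begin{enumerate}
\item If the restriction of $F$ to $Y$ is finitary, then so is $F$.
\item If $F$ is abelian and finitary, then for all $k,q\geq0$, the presheaf
\[F^{k,q}\colon T\longmapsto\cH^k\big(Y_T/T,H^q_\et(-,F)\big)\]
is finitary.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each functor $T\mapsto Y^n\times_XT$ preserves cofiltered limits. Part (1) follows since $F(T)$ is the equaliser of $F(Y\times_XT)\rightrightarrows F(Y^2\times_XT)$ and filtered colimits commute with equalisers.

Likewise, for (2) it suffices to show that $H^q_\et(-,F)$ is finitary. Let $T=\varprojlim T_i$, with projections $\pi_i$. By \ref{F:lim}, each qcqs \'etale $T'\to T$ is the pullback of some $T'_i\to T_i$, and then $F(T')=\varinjlim_jF(T'_i\times_{T_i}T_j)$. This says that $F|_{T_\et}=\varinjlim\pi_i^{-1}(F|_{T_{i,\et}})$. The continuity of cohomology on a colimit of sites with finite coverings \cite[Tags~09YN and~09YP]{Sta} now gives $H^q_\et(T,F)=\varinjlim H^q_\et(T_i,F)$.
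\end{proof}

The next result is needed only for the last sentence of Theorem~\ref{t:main}.

\begin{Proposition}\label{p:higher}
Let $F$ be a finitary abelian $v$-sheaf over $K$. Then $R^n\nu_\ast F=0$ on every perfectoid space, for all $n\geq1$.
\end{Proposition}

\begin{proof}
By induction on $n$ and the Leray spectral sequence, we may assume that $H^q_\et(-,F)=H^q_v(-,F)$ on all perfectoid spaces for $q<n$. Let $X$ be affinoid perfectoid and $\alpha\in H^n_v(X,F)$. We must show that $\alpha$ vanishes \'etale-locally. Choose an affinoid perfectoid $v$-cover $Y\to X$ on which it vanishes. Then $\alpha$ is a section of the presheaf
\[N\colon X'\longmapsto\ker\big(H^n_v(X',F)\to H^n_v(Y_{X'},F)\big)\]
on the affinoid perfectoid objects of $X_\et$. The spectral sequence
\[\cH^k\big(Y_{X'}/X',H^q_v(-,F)\big)\Longrightarrow H^{k+q}_v(X',F)\]
is natural in $X'$, and the fibre powers of $Y_{X'}$ over $X'$ are perfectoid. By the induction hypothesis, $N$ thus has a finite filtration whose graded pieces are subquotients of the finitary presheaves $F^{k,n-k}$ of Lemma~\ref{l:formal}, for $1\leq k\leq n$.

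For these $k$, we have $F^{k,n-k}(T)=0$ whenever $Y_T\to T$ has a section, and in particular for $T=Y_{X'}$. By Proposition~\ref{p:covers}(2) for the cover $Y_{X'}\to X'$, every element of $F^{k,n-k}(X')$ vanishes \'etale-locally. As sheafification is exact, the \'etale sheafification of $N$ is zero.
\end{proof}

\section{Open subgroups of rigid groups}
We now return to the smooth rigid group $G$. We prove (B) and (C), and then deduce the theorem.

\subsection{Spreading out cosets}
The following is the key step.

\begin{Proposition}\label{p:cosets}
For any open subgroup $U\subseteq G$, normal or not, the $v$-sheaf $Q=G/U$ is finitary.
\end{Proposition}

\begin{proof}
The pullback of the diagonal of $Q$ along the $v$-cover $G\times G\to Q\times Q$ is the open subspace $\{(a,b)\mid a^{-1}b\in U\}$. Hence the diagonal is an open immersion: the locus where two sections of $Q$ agree is open. Let $T=\varprojlim T_i$ be a cofiltered limit of spatial diamonds, and consider the map $\varinjlim Q(T_i)\to Q(T)$.

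\smallskip
\emph{Step 1: injectivity.} If two elements of $Q(T_i)$ agree on $T$, then the open locus where they agree contains the image of $T$. By \ref{F:lim}, it contains the image of some $T_j$.

\smallskip
\emph{Step 2: surjectivity.} Let $s\in Q(T)$, and consider the corresponding family of cosets
\[Z:=\{(g,t)\mid gU=s(t)\}\subseteq G\times T.\]
This is an open subspace that surjects onto $T$. Cover it by quasi-compact opens $E_\lambda\subseteq V_\lambda\times T$, where $V_\lambda\subseteq G$ is affinoid open. Their images in $T$ are open by Corollary~\ref{c:open}, so finitely many of these images cover $T$. Taking disjoint unions, we obtain a smooth affinoid $V$ with a map to $G$, and a quasi-compact open $E\subseteq V\times T$ surjecting onto $T$, such that the composition
\[E\lra V\lra G\lra Q\]
is the pullback of $s$.

By \ref{F:lim}, $E$ is the preimage of a quasi-compact open $E_i\subseteq V\times T_i$. For $j\geq i$, put $E_j=E_i\times_{T_i}T_j$, and let $e_j\in Q(E_j)$ be the composition $E_j\to V\to G\to Q$. The image of $E_i$ in $T_i$ is open by Corollary~\ref{c:open} and contains the image of $T$. For $j\gg i$, the map $E_j\to T_j$ is therefore surjective, hence a $v$-cover.

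The two pullbacks of $e_j$ to $E_j\times_{T_j}E_j$ agree on the limit $E\times_TE$, where both come from $s$. By Step~1, they already agree for $j\gg i$. Then $e_j$ descends to an element of $Q(T_j)$. Its image in $Q(T)$ is $s$, as this holds on the $v$-cover $E\to T$.
\end{proof}

\subsection{An acyclic open subgroup}\label{s:acyclic}
In this subsection, we assume that the unit section of $G$ lands in an affinoid open $V$ which is \'etale over some $\B^d$. This is automatic when $K^+$ is a valuation ring. In general, it holds after replacing $\Spa(K,K^+)$ by the members of a rational cover, which changes only $K^+$.

\begin{Lemma}\label{l:chart}
There is an open immersion $\B^d\to G$ with $0\mapsto1$ such that in these coordinates,
\begin{equation}\label{eq:law}
xy^{-1}=x-y+\varpi h(x,y)
\end{equation}
for some $h\in K^+\langle x_1,\dots,x_d,y_1,\dots,y_d\rangle^d$ with $h(0,0)=0$.
\end{Lemma}

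\begin{proof}
After a translation, the \'etale map $V\to\B^d$ sends $1$ to $0$. As a diamond, the origin is $\varprojlim_k\varpi^k\B^d$, so by \ref{F:lim}, the unit section extends to a section of $V\to\B^d$ over a smaller ball. A section of an \'etale map is an open immersion. After rescaling, we have a chart $\B^d\subseteq G$ centred at $1$.

Again by \ref{F:lim}, the map $(x,y)\mapsto xy^{-1}$ sends $\varpi^k\B^{2d}$ into this chart for some $k\geq0$. There it is given by a power series $\Phi=\sum_\alpha a_\alpha(x,y)^\alpha$ with $a_\alpha\in K^d$ and $a_\alpha\varpi^{k|\alpha|}\to0$. Since $\Phi(x,0)=x$ and $\Phi(x,x)=0$, its terms of degree at most $1$ are $x-y$. Passing to the chart $\varpi^N\B^d$, with $N\geq2k$, replaces $\Phi$ by $\varpi^{-N}\Phi(\varpi^Nx,\varpi^Ny)$, whose coefficients are $a_\alpha\varpi^{N(|\alpha|-1)}$. For $|\alpha|\geq2$, we have
\[N(|\alpha|-1)\geq k|\alpha|+(N-2k).\]
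So for large $N$, the coefficients of degree at least $2$ lie in $(\varpi K^+)^d$ and tend to $0$.
\end{proof}

Let $U\subseteq\B^d\subseteq G$ be the open unit ball in this chart, that is, the union over $m\geq1$ of the opens $\{|x_1|^m,\dots,|x_d|^m\leq|\varpi|\}$. For affinoid perfectoid $T$, the set $U(T)$ consists of the $d$-tuples in $\O(T)^{\circ\circ}$, the topologically nilpotent elements. By \eqref{eq:law}, $U$ is a subgroup.

\begin{Proposition}\label{p:acyclic}
Let $X$ be affinoid perfectoid. Then $H^1_v(X,U)=1$. If $G$ is commutative, then $H^n_v(X,U)$ vanishes for all $n\geq1$.
\end{Proposition}

\begin{proof}
It suffices to show that $\cH^n(Y/X,U)$ is trivial for every affinoid perfectoid $v$-cover $Y\to X$, where $n=1$, or $n\geq1$ if $G$ is commutative. For $n=1$ this reduction is clear, and for higher $n$ it is Cartan's criterion \cite[Tag~03F9]{Sta}.

For affinoid perfectoid $T$ and $r\geq0$, consider the open ideal $I_r(T)=\varpi^r\O(T)^{\circ\circ}$ of $\O^+(T)$, and put $U_r(T)=I_r(T)^{\oplus d}\subseteq U(T)$. Since \eqref{eq:law} has integral coefficients, the group operations respect congruences modulo $I_r(T)$. Hence $U_r(T)$ is a normal subgroup whose cosets are the congruence classes, and the completeness of $\O^+(T)$ gives
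\begin{equation}\label{eq:complete}
U(T)=\varprojlim_rU(T)/U_r(T).
\end{equation}
For $x,y\in U_r(T)$, the entries of $\varpi h(x,y)$ lie in $I_{r+1}(T)$. The coordinates thus define an isomorphism of groups, natural in $T$,
\begin{equation}\label{eq:graded}
U_r(T)/U_{r+1}(T)\cong\big(I_r(T)/I_{r+1}(T)\big)^{\oplus d}.
\end{equation}

The \v{C}ech complex of $I_0$ for $Y\to X$ is exact in positive degrees. Indeed, choose a pseudo-uniformiser of $\O(X)$ with all $p$-power roots. For a high enough such root $\epsilon$, a given cocycle with values in $I_0$ has the form $\epsilon^2a$, where $a$ is a cocycle with values in $\O^+$. By \ref{F:almost}, we have $\epsilon a=\partial a'$ with $a'$ in $\O^+$, so $\epsilon^2a=\partial(\epsilon a')$. Since $I_r\cong I_0$ for all $r$, the long exact sequence shows that the presheaf \eqref{eq:graded} has no \v{C}ech cohomology in positive degrees either.

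The group $U(Y^n)$ acts on the $n$-cocycles in $U(Y^{n+1})$, by
\[(b\ast c)(y_0,y_1)=b(y_0)\,c(y_0,y_1)\,b(y_1)^{-1}\]
for $n=1$, and by $b\ast c=c\cdot(\partial b)^{-1}$ in the commutative case. Let $c_0$ be any cocycle. Given a cocycle $c_r\in U_r(Y^{n+1})$, its image in \eqref{eq:graded} is a coboundary, so there is a $b_r\in U_r(Y^n)$ such that $c_{r+1}:=b_r\ast c_r$ lies in $U_{r+1}(Y^{n+1})$. By \eqref{eq:complete}, the products $b_r\cdots b_1b_0$ converge to some $b\in U(Y^n)$. Then $b\ast c_0$ lies in every $U_r(Y^{n+1})$, so $b\ast c_0=1$.
\end{proof}

\subsection{$G$-torsors on perfectoid spaces}
It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{t:main}]
All objects of $X_\et$ are perfectoid and $G$ is a $v$-sheaf on perfectoid spaces, so $\nu_\ast G=G$. In other words, the trivial torsor has the same automorphisms in both topologies, over any object of $X_\et$. By \'etale descent, the functor in the theorem is therefore fully faithful, and its essential image consists of the torsors that have sections \'etale-locally. What remains to be shown is local on $X$. We may thus assume that $X$ is affinoid perfectoid and that the open subgroup $U\subseteq G$ of Section~\ref{s:acyclic} exists.

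Let $P$ be a $G$-torsor on $X_v$, and choose an affinoid perfectoid $v$-cover $Y\to X$ on which it is trivial. Over $Y$, the $v$-sheaf $P/U$ is isomorphic to $G/U$. Hence $P/U$ is finitary, by Proposition~\ref{p:cosets} and Lemma~\ref{l:formal}(1). It has a section over $Y$, so by Proposition~\ref{p:covers}(1), it has a section $s$ over an affinoid perfectoid \'etale cover $X'\to X$. The fibre of $P\to P/U$ over $s$ is a $U$-torsor on $X'_v$, which is trivial by Proposition~\ref{p:acyclic}. Thus $P(X')\neq\emptyset$.

Finally, let $G$ be commutative and $n\geq1$. In the exact sequence
\[R^n\nu_\ast U\lra R^n\nu_\ast G\lra R^n\nu_\ast(G/U),\]
the first term vanishes by Proposition~\ref{p:acyclic}, and the last by Propositions~\ref{p:higher} and~\ref{p:cosets}. Hence $R\nu_\ast G=G$.
\end{proof}

\end{document}
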